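\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tail}{tail}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[The optimal scale in metric cotype $q$]
{Extrapolation of metric cotype and the optimal scale
for nonnegative curvature at every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Zhang proved that the optimal scale in the metric cotype $2$
inequality for Alexandrov spaces of nonnegative curvature has order $n$.
We determine the optimal scale for every exponent $q\in[2,\infty)$.
For every cotype constant $\gamma>1$ it has order $n^{2/q}$.
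We also find the order of the best constant in every dimension and at
every even scale. The main tool is an extrapolation theorem for arbitrary
metric spaces: if $2\le p<q$ and $\alpha>1/p$, then metric cotype $p$ at
scale $n^\alpha$ implies metric cotype $q$ at scale $n^{\alpha p/q}$.
Finally, we show that the Wasserstein space $\mathcal P_p(\R^k)$,
$1<p<\infty$, has metric cotype $\max\{p,2\}$, and we find the optimal
scale when $p\le2$ and $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space, let $q\in[2,\infty)$, and let $m\ge2$ be
even. Denote by $T_q(n,m)=T_q(X;n,m)$ the least $T$ such that every
$f:\Z_{2m}^n\to X$ satisfies
\begin{equation}\label{eq:def}
\Big(\sum_{j=1}^n\E_x\,d(f(x+me_j),f(x))^q\Big)^{1/q}
\le T\Big(\E_{x,\eps}\,d(f(x+\eps),f(x))^q\Big)^{1/q}.
\end{equation}
Here $x\in\Z_{2m}^n$ and $\eps\in\{-1,1\}^n$ are independent and uniform.
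The space $X$ has \emph{metric cotype $q$} with constant $\gamma$ if for
every $n$ there is an even $m$, called the \emph{scale}, with
$T_q(n,m)\le\gamma m$. This notion is due to Mendel and Naor~\cite{MN}.
We use the formulation of~\cite{EMN}.

Let $T_q^+(n,m)$ be the supremum of $T_q(X;n,m)$ over all complete
Alexandrov spaces of nonnegative curvature, called CBB$(0)$ spaces below.
Put
\[
m_q(n,\gamma)=\inf\{m\in2\mathbb N:\ T_q^+(n,m)\le\gamma m\},
\qquad \inf\varnothing=\infty .
\]
We call an integer \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$.

\subsection*{Previous results}
In a space with at least two points, the scale is at least
$n^{1/q}/\gamma$~\cite{MN}. This order is attained by $K$-convex Banach
spaces of cotype $q$~\cite{MN}, by $q$-barycentric spaces~\cite{EMN}
(which for $q=2$ include CAT$(0)$ spaces), and by $L_1$~\cite{CWX}.

Andoni, Naor and Neiman~\cite{ANN} conjectured that CBB$(0)$ spaces have
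metric cotype $2$. They also raised the problem of evaluating the metric
cotype of Wasserstein spaces. Eskenazis, Mendel and Naor announced metric
cotype $2$ for CBB$(0)$ spaces and asked for the optimal scale
\cite[Remark 16 and Question 17]{EMN}. The best result so far is due to Sun
and Zhang~\cite{SZ}. They proved that for dyadic $m\ge2$,
\[
\max\{1,n/m\}\le m^{-2}\,T_2^+(n,m)^2\le e\lceil n/m\rceil ,
\]
and that $m_2(n,\gamma)\asymp_\gamma n$ for every $\gamma>1$.

\subsection*{New results}
Our main theorem solves the scale problem for all exponents.

\begin{theorem}\label{thm:main}
Let $2\le q<\infty$.
\begin{enumerate}
\item[(a)] For every $n$ and every even $m$,
\[
\max\{m,\ n^{1/q}\sqrt m\}\le T_q^+(n,m)\le C_q\big(m+n^{1/q}\sqrt m\big).
\]
\item[(b)] For every $\gamma>1$ and every $n$,
\[
\gamma^{-2}n^{2/q}\le m_q(n,\gamma)\le C_{q,\gamma}\,n^{2/q}.
\]
\item[(c)] For $q=2$ the condition $\gamma>1$ is necessary:
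$m_2(n,1)=\infty$ for all $n\ge2$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{SZ} is the case $q=2$ of (b). The lower bounds
in (a) and (b) use the same two examples as~\cite{SZ}. The main new
content is the upper bound for $q>2$. It does not follow from the quadratic
case by comparing norms, because $q$ is also the moment on the left side
of~\eqref{eq:def}. Running the argument of~\cite{SZ} with $q$th powers
gives only the scale $n$, for every $q$ (Proposition~\ref{prop:dyadic}).
We reach $n^{2/q}$ through the following general theorem, which makes no
curvature assumption.

\begin{theorem}[Extrapolation]\label{thm:extra}
Let $X$ be any metric space and let $2\le p<q<\infty$.
\begin{enumerate}
\item[(a)] If $X$ has metric cotype $p$ with constant $\gamma$, then it has
metric cotype $q$ with constant $2\gamma+3$.
\item[(b)] Let $\alpha>1/p$ and $\theta=1-1/(\alpha p)$. Suppose that for
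every $n$ there is an even $\tau_n\le Kn^\alpha$ with
$T_p(n,\tau_n)\le K\tau_n$. Then for every $n$ and every even $m$,
\[
T_q(n,m)\le C\big(m+n^{1/q}m^\theta\big),\qquad C=C(p,q,\alpha,K).
\]
In particular, $X$ has metric cotype $q$ at a scale of order
$n^{\alpha p/q}$.
\end{enumerate}
\end{theorem}

The space behind the lower bound in Theorem~\ref{thm:main}(b) is the
Wasserstein space $\mathcal P_2(\R^3)$. A separate argument treats the
$p$-Wasserstein spaces $\mathcal P_p(\R^k)$ over Euclidean space for all
$p>1$.

\begin{theorem}\label{thm:wass}
Let $1<p<\infty$ and $\max\{p,2\}\le q<\infty$. For all $k,n$ and all
even $m$,
\[
T_q(\mathcal P_p(\R^k);n,m)\le C_{p,q}\big(m+n^{1/q}m^{1/\min\{p,2\}}\big).
\]
In particular, $\mathcal P_p(\R^k)$ has metric cotype $\max\{p,2\}$.
If $p\le2$ and $k\ge3$, the reverse inequality holds with a universal
constant. In that case, for every sufficiently large fixed cotype constant,
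the optimal scale has order $n^{p/((p-1)q)}$.
\end{theorem}

We do not optimize the dependence of the constants on the exponents.
We do not claim the endpoint $\alpha=1/p$ in Theorem~\ref{thm:extra}(b),
or optimality of the scale in Theorem~\ref{thm:wass} when $p>2$.

\subsection*{Method}
The proofs in~\cite{MN,EMN} smooth the map $f$, which requires a way of
averaging in $X$. We smooth the real functions
$g_j(x)=d(f(x+me_j),f(x))$ instead. We average them over a random subtorus
that uses a fraction $1/N\approx n^{-2/q}$ of the coordinates. On each
coset of this subtorus, the cotype $p$ inequality bounds the $b$th largest
average in terms of increments of length about $m/b^\alpha$. Those
increments are the long increments of a cotype $q$ problem in dimension
$N$. The resulting recursion gives the stated bound after a number of steps
that does not depend on $n$ or $m$.

\section{Folding}\label{sec:fold}

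Fix a metric space $X$, and write $[n]=\{1,\dots,n\}$.
A \emph{system} consists of a finite abelian group $G$, a map $f:G\to X$,
and $u=(u_1,\dots,u_n)\in G^n$. For $v\in G$ and for a random element $V$
of $G$, put
\[
D_v(x)=d(f(x+v),f(x)),\qquad [V]_q=\big(\E_{V,x}D_V(x)^q\big)^{1/q},
\]
where $x\in G$ is uniform and independent of $V$. Translation invariance
gives $[-V]_q=[V]_q$, and $[V+V']_q\le[V]_q+[V']_q$ for any coupling of
$V$ and $V'$. Set
\[
\Delta_q(u)=\Big[\sum_j\eps_ju_j\Big]_q,\qquad
\rho_q(s)=\Big(\sum_j[su_j]_q^q\Big)^{1/q}\quad(s\in\Z).
\]
The function $\rho_q$ is even and subadditive. For real $t>0$, let
$A_q(n,t)$ be the least constant such that
\[
\rho_q(s)\le A_q(n,t)\,\Delta_q(u)
\]
for every system and every even integer $s\in[0,t]$. It is nondecreasing in
$t$ and in $n$ (append zeros to $u$). It vanishes for $t<2$.

If $B\subseteq W\subseteq[n]$, then $2\sum_{j\in B}\eps_ju_j$ is the sum of
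two random elements that are both distributed as $\sum_{j\in W}\eps_ju_j$.
To see this, reverse the signs on $W\setminus B$. Hence
\begin{equation}\label{eq:subset}
\Delta_q\big((2u_j)_{j\in B}\big)\le2\Delta_q\big((u_j)_{j\in W}\big).
\end{equation}
In particular $[2u_j]_q\le2\Delta_q(u)$, and therefore
\begin{equation}\label{eq:trivial}
A_q(n,t)\le n^{1/q}t .
\end{equation}

For even $m$, define $\psi:\Z_{2m}\to\{-m/2,\dots,m/2\}$ by
$\psi(y)=|y|-m/2$, using representatives $|y|\le m$. Then
$\psi(y+m)=-\psi(y)$. For uniform $y$, the variable $\xi=\psi(y)$ has mass
$1/(2m)$ at each of $\pm m/2$ and mass $1/m$ at each integer in between.
For an independent uniform sign $\eps$, the increment
$\psi(y+\eps)-\psi(y)$ is again a uniform sign. Given a system and
$z\in G$, define
\begin{equation}\label{eq:Fz}
F_z:\Z_{2m}^n\to X,\qquad F_z(y)=f\Big(z+\sum_i\psi(y_i)u_i\Big).
\end{equation}
Averaging first over uniform $z$, we get
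\begin{equation}\label{eq:foldedge}
\E_{z,y,\eps}\,d(F_z(y+\eps),F_z(y))^q=\Delta_q(u)^q .
\end{equation}

\begin{lemma}\label{lem:fold}
For even $m$ we have $T_q(n,m)\le A_q(n,m)\le4T_q(n,m)$.
\end{lemma}

\begin{proof}
The first inequality is the case $G=\Z_{2m}^n$, $u_j=e_j$. For the second,
apply~\eqref{eq:def} to $F_z$ and average the $q$th powers over $z$. This
gives
\[
\E\rho_q(2\xi)\le\big(\E\rho_q(2\xi)^q\big)^{1/q}\le T_q(n,m)\Delta_q(u).
\]
Let $1\le k\le m/2$. By subadditivity,
\[
\frac m2\,\rho_q(2k)\le\sum_{a=1}^{m/2}\rho_q(2a)
+\sum_{a=1}^{m/2}\rho_q(2(k-a)).
\]
For each $a$ in this range, $\Prob(|\xi|=a)\ge1/m$ and
$\Prob(\xi=k-a)=1/m$. So each of the two sums is at most
$m\,\E\rho_q(2\xi)$.
\end{proof}

The next lemma changes the exponent at the cost of a larger scale. It will
be the starting point of the recursion.

\begin{lemma}\label{lem:crude}
If $2\le p\le q$, $\tau\ge2$ is even and $t>0$, then
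\[
A_q(n,t)\le\frac{2t}{\tau}\,T_p(n,\tau)+3n^{1/q}\tau .
\]
\end{lemma}

\begin{proof}
Fix a system and put $\Delta=\Delta_q(u)$, $v_j=2u_j$ and $h=\tau/2$.
Use~\eqref{eq:Fz} with $\tau$ in place of $m$ and $v$ in place of $u$. Let
\[
o_j(z)=\E_y\,d(F_z(y+\tau e_j),F_z(y)).
\]
By Jensen's inequality and the definition of $T_p$,
\[
\Big(\sum_jo_j(z)^q\Big)^{1/q}\le\Big(\sum_jo_j(z)^p\Big)^{1/p}
\le T_p(n,\tau)\big(\E_{y,\eps}d(F_z(y+\eps),F_z(y))^q\big)^{1/q}.
\]
Thus~\eqref{eq:foldedge} gives
\begin{equation}\label{eq:osc}
\Big(\sum_j\|o_j\|_q^q\Big)^{1/q}\le2T_p(n,\tau)\Delta .
\end{equation}

Fix $j$. Write $\xi_i=\psi(y_i)$ and $\zeta=\sum_{i\ne j}\xi_iv_i$. Let
$a_l=|\xi_j|$ for even $l$ and $a_l=h-|\xi_j|$ for odd $l$. Each $a_l$ has
the law of $|\xi_j|$ and is independent of $\zeta$. The points
$P_l=z+\zeta+(lh+a_l)v_j$ satisfy $P_{l-1}=z+\zeta+(lh-a_l)v_j$.
Consequently
\[
\E_y\,d(f(P_l),f(P_{l-1}))=o_j(z+l\tau u_j).
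\]
Apply the triangle inequality along $z,P_0,\dots,P_k,z+k\tau u_j$, average
over $y$, and take the $L_q$ norm in $z$. The result is
\[
[k\tau u_j]_q\le k\|o_j\|_q+2\big[\zeta+|\xi_j|v_j\big]_q .
\]
Since $\zeta$ is symmetric, the last bracket equals $[\sum_i\xi_iv_i]_q$.
Conditionally on $(|\xi_i|)_i$, the element $\sum_i\xi_iv_i$ has the law of
$\sum_{l=1}^h\sum_{i:|\xi_i|\ge l}2\eps_iu_i$. By~\eqref{eq:subset}, the
bracket is therefore at most $2h\Delta=\tau\Delta$. With~\eqref{eq:osc} we
obtain
\[
\rho_q(k\tau)\le\big(2kT_p(n,\tau)+2n^{1/q}\tau\big)\Delta .
\]
Every even $s\in[0,t]$ equals $k\tau+s'$ with $0\le k\le t/\tau$ and even
$s'\in[0,\tau)$. Apply~\eqref{eq:trivial} to $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}(a)]
If $T_p(n,\tau)\le\gamma\tau$ and $m\ge n^{1/q}\tau$ is even, then
Lemma~\ref{lem:crude} gives $T_q(n,m)\le(2\gamma+3)m$.
\end{proof}

\section{Extrapolation of the scale}\label{sec:extra}

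Assume the hypotheses of Theorem~\ref{thm:extra}(b). In this section,
implicit constants depend only on $p,q,\alpha,K$. Constants $C_\eta$ may
also depend on $\eta$. We prove the estimate
\begin{equation}\label{eq:goal}
A_q(n,t)\lesssim t+n^{1/q}t^\theta\qquad(n\ge1,\ t>0),
\end{equation}
which implies the theorem. Note that $0<\theta<1$ and
$\alpha\theta=\alpha-1/p$.

An even integer in $[0,t]$ is a sum of at most $t/\tau_n+1$ even integers
in $[0,\tau_n]$. So Lemmas~\ref{lem:fold} and~\ref{lem:crude} give,
respectively,
\begin{equation}\label{eq:start}
A_p(n,t)\lesssim t+n^\alpha,\qquad A_q(n,t)\lesssim t+n^{\alpha+1/q}.
\end{equation}

\subsection{Notation}\label{sec:setup}
Let $n$, $N\le n$ and $m\ge8$ be dyadic. Consider a system with
$G=\Z_{2m}^n$ and $u_j=e_j$. If $[\eps]_q=0$, then all the long increments
vanish by~\eqref{eq:trivial}. Otherwise we rescale the metric so that
$[\eps]_q=1$. Put
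\[
g_j=D_{me_j},\qquad g=(g_1,\dots,g_n).
\]
For an $n$-tuple $h$ of real functions on $G$, write
$\|h\|=(\sum_j\|h_j\|_q^q)^{1/q}$. Our task is to bound $\|g\|$.
The triangle inequality gives
\begin{equation}\label{eq:lip}
|g_j(x+v)-g_j(x)|\le D_v(x)+D_v(x+me_j).
\end{equation}

For $W\subseteq[n]$, let $H_W$ be the subgroup generated by
$\{2e_i:i\in W\}$, and let $E_W\phi(x)=\E_{y\in H_W}\phi(x+y)$. From now on
$W$ is a uniformly random subset of $[n]$ of size $n/N$. Define
\[
\tilde g_j=\E_W\big[E_Wg_j\mid j\in W\big]
=N\,\E_W\big[\mathbf 1_{j\in W}E_Wg_j\big].
\]
Let $a_1\ge\dots\ge a_{n/N}$ be the decreasing rearrangement of
$(E_Wg_j(x))_{j\in W}$. These are functions of $(x,W)$, and $\|a_b\|_q$
denotes the $L_q$ norm in both variables. By Jensen's inequality and
monotonicity in $b$,
\begin{equation}\label{eq:rearr}
\|\tilde g\|\le\Big(N\sum_{b=1}^{n/N}\|a_b\|_q^q\Big)^{1/q}
\le\sum_{\substack{b\le n/N\\ b\text{ dyadic}}}(Nb)^{1/q}\|a_b\|_q .
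\end{equation}

\subsection{Smoothing the distances}
We first prove a scalar inequality. The passage from exponent $2$ to
exponent $q$ in its proof is the power trick of Matou\v sek~\cite{Mat}.

\begin{lemma}\label{lem:scalar}
Let $S\subseteq[n]$ be a random set with $\Prob(i\in S)\le1/N$ for all $i$.
Given $S$, let $Y$ be uniform in $H_S$. If $\phi:G\to[0,\infty)$ satisfies
$\E|\phi(x+\eps)-\phi(x)|^q\le2^q$, then
\[
\E|\phi(x+Y)-\phi(x)|^q\le4q^2\Big(1+\frac{m^2}N\Big)\|\phi\|_q^{q-2}.
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\exp(\pi\mathrm i\langle k,x\rangle/m)$ be a character of $G$.
Let $s$ be the number of indices $i$ with $k_i\notin\{0,m\}$. The mean of
$\chi$ on $H_S$ is $0$ if $S$ contains such an index, and $1$ otherwise.
Therefore
\[
\E|\chi(Y)-1|^2\le2\min\{1,s/N\}.
\]
On the other hand, $0\le\cos(\pi/m)\le e^{-1/m^2}$, so
\[
\E|\chi(\eps)-1|^2=2\Big(1-\prod_i\cos\frac{\pi k_i}m\Big)
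\ge2\big(1-e^{-s/m^2}\big)\ge\min\{1,s/m^2\}.
\]
By Parseval's identity, every $h:G\to\R$ satisfies
\[
\E|h(x+Y)-h(x)|^2\le2\Big(1+\frac{m^2}N\Big)\E|h(x+\eps)-h(x)|^2 .
\]
Take $h=\phi^{q/2}$ and use the inequalities
\[
|a-b|^q\le|a^{q/2}-b^{q/2}|^2\le\frac{q^2}4(a^{q-2}+b^{q-2})|a-b|^2
\qquad(a,b\ge0).
\]
H\"older's inequality gives
$\E|h(x+\eps)-h(x)|^2\le2q^2\|\phi\|_q^{q-2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every $\eta\in(0,1)$ there are functions $r_j\ge0$ such that
$g_j\le\frac2\eta\tilde g_j+r_j$ pointwise and
\[
\|r\|\le2A_q(n,\eta m)+\eta\|g\|+C_\eta\,n^{1/q}\Big(1+\frac m{\sqrt N}\Big).
\]
\end{lemma}

\begin{proof}
Fix $j$, condition on $j\in W$, and let $Y_j$ be uniform in
$H_{W\setminus\{j\}}$. Independently, let $s$ be uniform among the even
integers in $[0,\eta m]$. There are at least $\eta m/2$ such integers, while
$|H_{\{j\}}|=m$. Since $g_j\ge0$, it follows that
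\[
\E_{Y_j,s}\,g_j(x+Y_j+se_j)\le\frac2\eta\,\tilde g_j(x).
\]
So we may take $r=r'+r''$, where
\[
r_j'(x)=\E|g_j(x+Y_j)-g_j(x)|,\qquad
r_j''(x)=\E|g_j(x+Y_j+se_j)-g_j(x+Y_j)|.
\]
By~\eqref{eq:lip}, $\|r''\|\le2\E_s\rho_q(s)\le2A_q(n,\eta m)$.

For $i\ne j$ we have $\Prob(i\in W\mid j\in W)=(n/N-1)/(n-1)\le1/N$.
By~\eqref{eq:lip}, Lemma~\ref{lem:scalar} applies with $\phi=g_j$ and
$S=W\setminus\{j\}$. Summing over $j$ and using H\"older's inequality gives
\[
\|r'\|^q\le4q^2\Big(1+\frac{m^2}N\Big)n^{2/q}\|g\|^{q-2}.
\]
Thus $\|r'\|\le\|g\|^{1-2/q}\big(2qn^{1/q}(1+m/\sqrt N)\big)^{2/q}$.
Young's inequality completes the proof.
\end{proof}

\subsection{Reducing the dimension}

\begin{lemma}\label{lem:order}
For $1\le b\le n/N$,
\[
(Nb)^{1/q}\|a_b\|_q\lesssim
b^{1/q+\alpha\theta}A_q(N,mb^{-\alpha})+(Nb)^{1/q}m^\theta .
\]
\end{lemma}

\begin{proof}
Suppose first that $8b^\alpha\le m$. Choose a dyadic
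$L\in[4b^\alpha,8b^\alpha)$ and put $t=m/L$. Both $t$ and $L/2$ are even
integers. Write $\eps_W=\sum_{j\in W}\eps_je_j$ and
\[
Q(x,W)=\big(\E_\eps\E_{y\in H_W}D_{t\eps_W}(x+y)^q\big)^{1/q}.
\]
Fix $x$ and $W$. Let $B\subseteq W$ be a set of $b$ indices with the
largest values of $E_Wg_j(x)$. Consider the system formed by the group
$H_W$, the map $f(x+\cdot)$, and the elements $(2te_j)_{j\in B}$. Since
$te_j\in H_W$ for $j\in W$, inequality~\eqref{eq:subset} and Jensen's
inequality show that $\Delta_p\le2Q(x,W)$ for this system. Since
$(L/2)\cdot2t=m$, its value of $\rho_p(L/2)$ is
$(\sum_{j\in B}E_W(g_j^p)(x))^{1/p}$, which is at least
$b^{1/p}a_b(x,W)$. Hence, by~\eqref{eq:start},
\begin{equation}\label{eq:pointwise}
a_b(x,W)\le2b^{-1/p}A_p(b,L/2)\,Q(x,W)\lesssim b^{\alpha\theta}Q(x,W).
\end{equation}

To estimate $Q$, take a uniformly random ordered partition
$W_1,\dots,W_N$ of $[n]$ into sets of equal size, independent of $\eps$.
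For each realization of the partition and of $\eps$, apply the definition
of $A_q(N,t)$ to $G$, $f$ and $(\eps_{W_1},\dots,\eps_{W_N})$. Then average
the $q$th powers. Each $W_i$ has the law of $W$. If $\sigma_i$ are new
independent signs, then $\sum_i\sigma_i\eps_{W_i}$ is uniform on
$\{-1,1\}^n$. Therefore
\[
N\|Q\|_q^q=\sum_{i=1}^N[t\eps_{W_i}]_q^q
\le A_q(N,t)^q\Big[\sum_i\sigma_i\eps_{W_i}\Big]_q^q=A_q(N,t)^q .
\]
Together with~\eqref{eq:pointwise} and $t\le mb^{-\alpha}$, this gives
\begin{equation}\label{eq:smallb}
\|a_b\|_q\lesssim b^{\alpha\theta}N^{-1/q}A_q(N,mb^{-\alpha}).
\end{equation}

Now suppose that $8b^\alpha>m$. Let $b_*$ be the largest integer with
$8b_*^\alpha\le m$. Then $1\le b_*<b$ and $b_*^\alpha\asymp m$.
By~\eqref{eq:smallb} and~\eqref{eq:trivial},
$\|a_b\|_q\le\|a_{b_*}\|_q\lesssim m^\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extra}(b)}
Since $q>p$, we can fix $\beta$ with $\theta+1/(\alpha q)<\beta<1$.
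For $R>0$, consider the assertion
\begin{equation}\label{eq:PR}
A_q(n,t)\lesssim t+n^{1/q}t^\theta+n^Rt^\beta
\qquad\text{for all }n\ge1,\ t>0.
\end{equation}
It holds for $R=\alpha+1/q$, by~\eqref{eq:start} and because $A_q(n,t)=0$
for $t<2$. We show that if it holds for $R$, then it holds for $2R/q$ with
a larger constant.

Let $n$ and $m\ge8$ be dyadic. Let $N$ be the least dyadic integer with
$N\ge n^{2/q}$, so that $N\le n$ and $N<2n^{2/q}$. Put
\[
\Phi(t)=t+n^{1/q}t^\theta+n^{2R/q}t^\beta .
\]
Inserting~\eqref{eq:PR} into Lemma~\ref{lem:order} gives
\[
(Nb)^{1/q}\|a_b\|_q\lesssim b^{1/q-1/p}\,m+(Nb)^{1/q}m^\theta
+b^{1/q+\alpha\theta-\alpha\beta}N^Rm^\beta .
\]
The exponents of $b$ in the first and third terms are negative. The sum of
the second term over dyadic $b\le n/N$ is $O(n^{1/q}m^\theta)$.
Hence~\eqref{eq:rearr} gives $\|\tilde g\|\lesssim\Phi(m)$.

Fix $\eta\in\{\frac12,\frac14,\dots\}$ with $16\eta^\theta\le\frac12$.
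We have $n^{1/q}(1+m/\sqrt N)\le\Phi(m)$. Apply Lemma~\ref{lem:smooth} and
move the term $\eta\|g\|$ to the left side. This gives
$\|g\|\le4A_q(n,\eta m)+C_\eta\Phi(m)$. Taking the supremum over $f$ and
using Lemma~\ref{lem:fold}, we obtain
\[
A_q(n,m)\le16A_q(n,\eta m)+C'\Phi(m)\qquad(m\ge8\text{ dyadic}),
\]
with $C'$ independent of $n$ and $m$. Moreover,
$16\Phi(\eta m)\le16\eta^\theta\Phi(m)\le\frac12\Phi(m)$, and
$A_q(n,t)\le8\Phi(t)$ for $0<t<8$ by~\eqref{eq:trivial}. Induction on
dyadic $m$ now gives $A_q(n,m)\le\max\{8,2C'\}\Phi(m)$. Rounding $n$ and
$t$ up to dyadic integers proves~\eqref{eq:PR} with $2R/q$ in place of $R$.

Let $\lambda=(1-\beta)/(1-\theta)\in(0,1)$. Since $q>2$, after a number of
steps depending only on $p,q,\alpha$ we reach~\eqref{eq:PR} with
$R\le\lambda/q$. For such $R$,
\[
n^Rt^\beta\le t^{1-\lambda}\big(n^{1/q}t^\theta\big)^\lambda
\le t+n^{1/q}t^\theta .
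\]
This proves~\eqref{eq:goal}. Finally, $n^{1/q}m^\theta\le m$ exactly when
$m\ge n^{\alpha p/q}$. \qed

\section{Nonnegative curvature}\label{sec:cbb}

In this section and the next, $X$ is a complete CBB$(0)$ space. Our upper
bounds use curvature only through the Lang--Schroeder inequality~\cite{LS}.
It states that if $Z,Z'$ are independent, identically distributed and
finitely supported in $X$, and $z\in X$, then
\begin{equation}\label{eq:LS}
\E\,d(Z,Z')^2\le2\,\E\,d(Z,z)^2 .
\end{equation}

\begin{lemma}\label{lem:clarkson}
Under the same assumptions, $\E\,d(Z,Z')^q\le2^{q-1}\E\,d(Z,z)^q$ for every
$q\ge2$.
\end{lemma}

\begin{proof}
We may assume that $q>2$ and that $Z$ is not almost surely equal to $z$.
For $a,b\ge0$ and $|a-b|\le c\le a+b$, we claim that
\begin{equation}\label{eq:abc}
c^q\le2^{q-2}\big(a^q+b^q+(ab)^{q/2-1}(c^2-a^2-b^2)\big).
\end{equation}
As functions of $c^2$, the left side is convex and the right side is
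affine. So it suffices to check $c=|a\pm b|$. There~\eqref{eq:abc} reads
$|a\pm b|^q\le2^{q-2}(a^{q/2}\pm b^{q/2})^2$, which is true.

Take $a=d(Z,z)$, $b=d(Z',z)$ and $c=d(Z,Z')$. Apply~\eqref{eq:LS} to the
law of $Z$ reweighted by $d(\cdot,z)^{q/2-1}$ and normalized. This gives
$\E[(ab)^{q/2-1}(c^2-a^2-b^2)]\le0$. Now take expectations
in~\eqref{eq:abc}.
\end{proof}

The next proof is the dyadic argument of Sun and Zhang~\cite{SZ}, which was
inspired by Ohta~\cite{Oh}. We use Lemma~\ref{lem:clarkson} in place
of~\eqref{eq:LS}. Working with systems lets us cover all even scales.

\begin{proposition}\label{prop:dyadic}
For $q\ge2$ and $t>0$ we have $A_q(n,t)\le t+9n^{1/q}t^{1-1/q}$.
\end{proposition}

\begin{proof}
Fix a system and put $\Delta=\Delta_q(u)$. Suppose that $U,U'\in G$ are
independent and identically distributed, conditionally on some auxiliary
variable. Apply Lemma~\ref{lem:clarkson} conditionally to
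$f(x+U),f(x+U'),f(x)$ and average. This gives
\begin{equation}\label{eq:double}
[U-U']_q^q\le2^{q-1}[U]_q^q .
\end{equation}
Fix a nonempty $B\subseteq[n]$. For dyadic $s\ge2$ let
$V_s=s\sum_{j\in S}\eps_ju_j$, where $S$ contains each element of $B$
independently with probability $1/s$. Then $V_2$ is distributed as the
difference of two copies of $\sum_{j=1}^n\eps_ju_j$ that have the same
signs off $B$ and independent signs on $B$. Likewise, $V_{2s}$ is
distributed as the difference of two copies of $V_s$ that have the same set
$S$ and independent signs. So~\eqref{eq:double} gives
$[V_s]_q^q\le s^{q-1}\Delta^q$. Keeping only the events $S=\{j\}$, we get
for $|B|\le s$
\[
\sum_{j\in B}[su_j]_q^q\le s^q(1-1/s)^{1-|B|}\Delta^q
\le s^qe^{|B|/s}\Delta^q .
\]
If $n\le s$, take $B=[n]$. Otherwise partition $[n]$ into
$\lceil n/s\rceil\le2n/s$ sets of size at most $s$. In both cases
$\rho_q(s)^q\le s^q(1+6n/s)\Delta^q$, and hence
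\[
\rho_q(s)\le\big(s+\sqrt6\,n^{1/q}s^{1-1/q}\big)\Delta .
\]
For an arbitrary even integer in $[0,t]$, sum this estimate over its binary
expansion and use $\sqrt6/(1-2^{-1/2})<9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $q=2$ the upper bound is Proposition~\ref{prop:dyadic}. That
proposition also verifies the hypothesis of Theorem~\ref{thm:extra}(b) with
$p=2$, $\alpha=1$, $\tau_n=2n$ and $K=10$. Here $\theta=1/2$,
so~\eqref{eq:goal} gives
\begin{equation}\label{eq:cbb}
A_q(n,t)\le C_q\big(t+n^{1/q}\sqrt t\big)
\end{equation}
for every $q>2$, with $C_q$ independent of $X$.

For the lower bounds we follow~\cite{SZ}. The map $x\mapsto x_1$ into the
circle $\R/2m\Z$ shows that $T_q^+(n,m)\ge m$. Next, let $d_\infty$ be the
maximum of the cyclic coordinate distances on $\Z_{2m}^n$. Then
$d_\infty(x+me_j,x)=m$ and $d_\infty(x+\eps,x)=1$.
By~\cite[Theorem 1]{ANN}, for $1<p<\infty$ the $1/p$-snowflake of every
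finite metric space embeds into $\mathcal P_p(\R^3)$ with distortion
arbitrarily close to $1$. Applying this to $d_\infty^{1/p}$ gives
\begin{equation}\label{eq:snow}
T_q(\mathcal P_p(\R^3);n,m)\ge n^{1/q}m^{1/p}.
\end{equation}
The space $\mathcal P_2(\R^3)$ is complete and CBB$(0)$; see~\cite{ANN}.
Hence $T_q^+(n,m)\ge n^{1/q}\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $a=\pi/m\le\pi/2$ and $w(y)=(\cos ay,\sin ay)$. Consider the map
$f(x)=w(x_1)\otimes w(x_2)$ into the unit sphere $S^3$ with its intrinsic
metric. The increments by $me_1$ and $me_2$ have length $\pi$. Every sign
increment has length $\delta$, where $\cos\delta=\cos^2a$. The function
$s\mapsto\cos\sqrt s$ is strictly convex on $[0,\pi^2]$, so
\[
\cos\delta=\tfrac12(\cos0+\cos2a)>\cos(\sqrt2\,a).
\]
Thus $\delta<\sqrt2\,\pi/m$, and $T_2^+(n,m)\ge\sqrt2\,\pi/\delta>m$ for
every even $m$.
\end{proof}

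\section{Cotype constants arbitrarily close to one}

We prove Theorem~\ref{thm:main}(b). The lower bound follows from (a). For
$q=2$ the upper bound follows from Proposition~\ref{prop:dyadic}. So let
$q>2$. The quantity $T_q(n,m)$ is nondecreasing in $n$, because a map may
ignore some coordinates. We may therefore assume that $n$ is dyadic.

Let $\nu$ be the least dyadic integer with $\nu\ge n^{2/q}$. For a large
dyadic $\Lambda\ge4$, put
\[
N=\Lambda\nu,\qquad k=\Lambda^2\nu,\qquad M=\Lambda^3\nu,\qquad
m=\Lambda^4\nu .
\]
Then
\begin{equation}\label{eq:params}
n^{1/q}\sqrt m\le\Lambda^{-2}m,\qquad n^{1/q}m/\sqrt N\le\Lambda^{-1/2}m .
\end{equation}
Let $f:\Z_{2m}^n\to X$ be normalized by $[\eps]_q=1$, and let
$g_j=D_{me_j}$ as before. It suffices to show that $\|g\|\le(1+o(1))m$ as
$\Lambda\to\infty$, uniformly in $n$, $X$ and $f$. Implicit constants in
this section depend only on $q$.

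For $v\in[0,\infty)^n$, let $\tail_k(v)$ be the $\ell_q$ distance from $v$
to the set of vectors with at most $k$ nonzero entries. This function is
monotone, positively homogeneous and $1$-Lipschitz for the $\ell_q$ norm.
Every entry outside the largest $k$ is at most $\|v\|_{\ell_1}/k$. Hence
\begin{equation}\label{eq:tail}
\tail_k(v)\le k^{1/q-1}\|v\|_{\ell_1}.
\end{equation}

\subsection*{Step 1: the tail is negligible}
We claim that $\|\tail_k(g)\|_q=o(m)$. This is trivial if $k\ge n$.
Otherwise $N\le n$, and we use the notation of Section~\ref{sec:setup} with
$p=2$ and $\alpha=1$. Lemma~\ref{lem:order} and~\eqref{eq:cbb} give
\begin{equation}\label{eq:ab}
(Nb)^{1/q}\|a_b\|_q\lesssim b^{1/q-1/2}m+(Nb)^{1/q}\sqrt m .
\end{equation}
Fix a dyadic $b_0$. For each $(x,W)$, rank the indices $j\in W$ by
decreasing value of $E_Wg_j(x)$, breaking ties arbitrarily. Split the
expectation $\tilde g_j(x)=N\E_W[\mathbf 1_{j\in W}E_Wg_j(x)]$ as
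$g_j'(x)+g_j''(x)$. Here $g'_j$ is the part where $j$ has rank less than
$b_0$, and $g''_j$ is the rest.

We have $\sum_jg_j'(x)\le Nb_0\,\E_Wa_1(x,W)$. Also
$N^{1/q}\|a_1\|_q\lesssim m$ by~\eqref{eq:ab} and~\eqref{eq:params}.
So~\eqref{eq:tail} gives
\[
\|\tail_k(g')\|_q\le k^{1/q-1}Nb_0\|a_1\|_q\lesssim b_0\Lambda^{1/q-1}m .
\]
The argument for~\eqref{eq:rearr}, restricted to ranks at least $b_0$, gives
\[
\|g''\|\le\sum_{\substack{b_0\le b\le n/N\\ b\text{ dyadic}}}
(Nb)^{1/q}\|a_b\|_q\lesssim\big(b_0^{1/q-1/2}+\Lambda^{-2}\big)m .
\]
By~\eqref{eq:cbb} and~\eqref{eq:params}, the remainder in
Lemma~\ref{lem:smooth} satisfies
$\|r\|\lesssim(\eta+C_\eta\Lambda^{-1/2})m$. Since
$g\le\frac2\eta(g'+g'')+r$, we conclude that
\[
\frac{\|\tail_k(g)\|_q}m\lesssim
\eta+\frac{b_0^{1/q-1/2}}\eta+\frac{b_0\Lambda^{1/q-1}}\eta
+C_\eta\Lambda^{-1/2}.
\]
Choosing first $\eta$ small, then $b_0$ large, and then $\Lambda$ large
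proves the claim.

\subsection*{Step 2: the largest entries}
Let $J(x)$ be a set of $\min\{k,n\}$ indices with the largest values of
$g_j(x)$. Put
\[
I(x)=\{j\in J(x):\ j\in J(x+me_j)\}.
\]
Since $2me_j=0$, both $g_j(x)$ and the condition $j\in I(x)$ are invariant
under $x\mapsto x+me_j$. If $j\notin I(x)$, then $j\notin J(x)$ or
$j\notin J(x+me_j)$. Hence, by Step 1,
\begin{equation}\label{eq:outside}
\E_x\sum_{j\notin I(x)}g_j(x)^q\le2\|\tail_k(g)\|_q^q=o(m^q).
\end{equation}

Fix a colouring $c:[n]\to[M]$. For $i\in[M]$, put
\[
v_i=\sum_{l:\,c(l)=i}\eps_le_l,\qquad R_i(x)=\E_\eps D_{(m/2)v_i}(x)^q .
\]
If $v'$ is obtained from $v_{c(j)}$ by reversing $\eps_j$, then
$x+\frac m2v_{c(j)}=x+me_j+\frac m2v'$. The triangle inequality through this
point gives
\[
g_j(x)^q\le2^{q-1}\big(R_{c(j)}(x)+R_{c(j)}(x+me_j)\big).
\]
Call $j$ \emph{good at $x$} if $j\in I(x)$ and no other index in
$I(x)\cup I(x+me_j)$ has colour $c(j)$. This condition is invariant under
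$x\mapsto x+me_j$, and the indices that are good at $x$ have distinct
colours. Therefore
\[
\E_x\sum_{j\text{ good at }x}g_j(x)^q\le2^q\sum_{i=1}^M\E_xR_i(x).
\]
Now average over a uniformly random colouring. Each $j\in I(x)$ is good at
$x$ with probability at least $1-2k/M=1-2/\Lambda$. On the right side,
apply the definition of $A_q(M,m/2)$ to each realization of
$(v_1,\dots,v_M)$. As in Lemma~\ref{lem:order}, the average of
$\Delta_q(v)^q$ is $[\eps]_q^q=1$. By Proposition~\ref{prop:dyadic},
\[
\Big(1-\frac2\Lambda\Big)\E_x\sum_{j\in I(x)}g_j(x)^q
\le\big(2A_q(M,m/2)\big)^q\le m^q\big(1+9(2/\Lambda)^{1/q}\big)^q .
\]
Together with~\eqref{eq:outside}, this gives $\|g\|\le(1+o(1))m$. So for
some $\Lambda$ depending only on $q$ and $\gamma$ we have
$T_q^+(n,m)\le\gamma m$, where $m\le2\Lambda^4n^{2/q}$. This completes the
proof of Theorem~\ref{thm:main}. \qed

\section{Wasserstein spaces}

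We prove Theorem~\ref{thm:wass}. The proof combines two known ideas. One is
Zolotov's lifting of Markov chains through quotients by finite
groups~\cite{Zo}. The other is the forward--backward martingale
decomposition of Lyons and Zheng~\cite{LZ}, which was used for Markov type
in~\cite{NPSS}. We apply them to a nonreversible walk that drifts in one
coordinate.

\subsection*{Reduction to a quotient}
Fix $f:G=\Z_{2m}^n\to\mathcal P_p(\R^k)$. By density of empirical measures,
we may assume that there is an $M$ such that
$f(x)=\frac1M\sum_{i=1}^M\delta_{F(x)_i}$ for all $x$. Here $F(x)$ lies in
the space $E=(\R^k)^M$ with norm
$\|v\|_E=(\frac1M\sum_i|v_i|^p)^{1/p}$. The symmetric group $S_M$ acts on
$E$ by linear isometries. By Birkhoff's theorem on doubly stochastic
matrices,
\[
d(f(x),f(y))=\min_{\sigma\in S_M}\|\sigma F(y)-F(x)\|_E .
\]
Put $\Delta=[\eps]_q$ and $p_*=\min\{p,2\}$.

We use two standard facts, with constants depending only on $p$ and $q$.
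First, $E$ is isometric to a subspace of $L_p$, so $L_q(E)$ has modulus of
smoothness of power type $p_*$~\cite{Fi}. By~\cite{Pi}, $E$-valued
martingale differences $\delta_i$ therefore satisfy
\begin{equation}\label{eq:mart}
\Big\|\sum_i\delta_i\Big\|_{L_q(E)}
\lesssim\Big(\sum_i\|\delta_i\|_{L_q(E)}^{p_*}\Big)^{1/p_*}.
\end{equation}
Second, $E^*$ is isometric to a subspace of $L_{p/(p-1)}$. Since
$q\ge\max\{p,2\}$, it has type $q/(q-1)$. Pairing with
$\sum_j\eps_jx_j^*$, where $x_j^*\in E^*$, shows that every
$\omega:\{-1,1\}^n\to E$ satisfies
\begin{equation}\label{eq:dual}
\sum_j\big\|\E_\eps[\eps_j\omega(\eps)]\big\|_E^q
\lesssim\E_\eps\|\omega(\eps)\|_E^q .
\end{equation}

\subsection*{The lift}
For each $(x,\eps)$ choose $\sigma(x,\eps)\in S_M$ with
\[
\|\sigma(x,\eps)F(x+\eps)-F(x)\|_E=D_\eps(x).
\]
The involution $(x,\eps)\mapsto(x+\eps,-\eps)$ has no fixed points, so we
can arrange that $\sigma(x+\eps,-\eps)=\sigma(x,\eps)^{-1}$. On
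$\Omega=G\times S_M$ define
\[
(x,\pi)\cdot\eps=(x+\eps,\pi\sigma(x,\eps)),\qquad
\Psi(x,\pi)=\pi F(x),\qquad
\omega(z,\eps)=\Psi(z\cdot\eps)-\Psi(z).
\]
The map $z\mapsto z\cdot\eps$ is a permutation of $\Omega$, with inverse
$z\mapsto z\cdot(-\eps)$. For uniform $z$ and $\eps$ we have
$\|\omega\|_{L_q(E)}=\Delta$.

\subsection*{The walk}
Fix $j$ and put $\ell=m/2$. Let $Z_0$ be uniform in $\Omega$. Independently,
let $\eps^1,\dots,\eps^\ell$ be independent uniform sign vectors conditioned
to have $j$th coordinate $1$. Set $Z_i=Z_{i-1}\cdot\eps^i$. Because the
steps are permutations, each $Z_i$ is uniform and independent of the whole
sequence $(\eps^1,\dots,\eps^\ell)$. Define
\[
b^\pm(z)=\E[\omega(z,\eps)\mid\eps_j=\pm1],\qquad
\hat\omega_j(z)=\E[\eps_j\omega(z,\eps)]=\tfrac12\big(b^+(z)-b^-(z)\big),
\]
and
\[
M^+=\sum_{i=1}^\ell\big(\omega(Z_{i-1},\eps^i)-b^+(Z_{i-1})\big),\qquad
M^-=\sum_{i=1}^\ell\big(\omega(Z_i,-\eps^i)-b^-(Z_i)\big).
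\]
The terms of $M^+$ are martingale differences. So are the terms of $M^-$
when they are read in reverse order, starting from $Z_\ell$. Each term has
$L_q(E)$ norm at most $4\Delta$. By~\eqref{eq:mart},
$\|M^\pm\|_{L_q(E)}\lesssim m^{1/p_*}\Delta$.

We have
$\Psi(Z_i)-\Psi(Z_{i-1})=\omega(Z_{i-1},\eps^i)=-\omega(Z_i,-\eps^i)$.
Adding these two expressions and summing over $i$ gives
\[
2\big(\Psi(Z_\ell)-\Psi(Z_0)\big)=M^+-M^-+b^+(Z_0)-b^-(Z_\ell)
+2\sum_{i=1}^{\ell-1}\hat\omega_j(Z_i).
\]
Let $V=\eps^1+\dots+\eps^\ell$. Then $me_j-V$ has the same law as $V$. Hence
\[
[me_j]_q\le2[V]_q\le2\|\Psi(Z_\ell)-\Psi(Z_0)\|_{L_q(E)}
\lesssim m^{1/p_*}\Delta+m\|\hat\omega_j\|_{L_q(E)} .
\]
Take the $\ell_q$ norm in $j$, and apply~\eqref{eq:dual} to
$\omega(z,\cdot)$ for each $z$. This proves the upper bound in
Theorem~\ref{thm:wass}.

\subsection*{Sharpness}
Let $k\ge3$. The lower bound $n^{1/q}m^{1/p}$ is~\eqref{eq:snow}. Sending
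$x$ to the Dirac mass at $(\cos(\pi x_1/m),\sin(\pi x_1/m),0,\dots,0)$ gives
the lower bound $1/\sin(\pi/(2m))\ge2m/\pi$. For $p\le2$ these two bounds
match the upper bound. Finally, $n^{1/q}m^{1/p}\le m$ exactly when
$m\ge n^{p/((p-1)q)}$. \qed

\end{document}
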